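\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\setlist[enumerate]{label=(\roman*),leftmargin=2.5em}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sset}{\mathcal{S}}

\begin{document}

\title[Skipping Priority Blockers]{Skipping Priority Blockers: Short Proofs of the Welfare Guarantee and the Incentive Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A school facing general constraints may pass over an applicant who does not fit
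and admit a lower-priority applicant who does. Ehlers and Yenmez (2026) show
that the resulting mechanism, greedy COP-and-Choose, weakly Pareto dominates
every individually rational and fair matching. They also show that
substitutability and size monotonicity mark the exact boundary of its robust
strategy-proofness. We give short, self-contained proofs of both results. The
welfare guarantee takes one step once the outside option is treated as a
school. Strategy-proofness follows by intersecting the proposal sets of a
truthful and a manipulated run and counting, with no use of stability or the
rural hospitals theorem. A single two-school market gives every converse. The
incentive proofs apply to all non-wasteful choice rules.
\end{abstract}

\maketitle

\begingroup
\small
\noindent\textbf{Keywords:} cumulative offers, greedy choice, general upper bounds, fairness, strategy-proofness.\\
\noindent\textbf{JEL Classification:} C78, D47.
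\endgroup

\section{Introduction}

A shelter has five beds. Families of two, four, and three apply, in that order
of priority. Once the first is admitted, the second does not fit, but the third
does. A \emph{cutoff} shelter stops at the second family, and a \emph{greedy}
shelter skips it and admits the third. Had the first family stayed away, the
greedy shelter would have admitted the second and refused the third. A new
application can therefore undo a refusal.

\citet[hereafter EY]{EY2026} design a mechanism for such settings. In
\emph{COP-and-Choose}, schools choose from all the proposals they have ever
received, and each student takes her best offer at the end. EY's main result is
that with greedy schools, whatever the order of proposals, no student does worse
than in any individually rational and fair matching. Its companion locates the
limit of good incentives. The mechanism is strategy-proof when greedy choice is
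substitutable and size monotone at every school. If one school fails either
condition, then next to a single capacity-one school it produces a mechanism
that no strategy-proof mechanism even weakly Pareto dominates. This paper gives
simpler proofs of both results at full strength.

The welfare argument can be given here. Regard the outside option as a school
that accepts everyone, and fix an individually rational and fair matching $\mu$.
Suppose $i$ is the first student to propose below her place $s=\mu(i)$. Each
student who has proposed to $s$ so far likes it at least as much as her own
place, so by fairness those who outrank $i$ belong to $\mu(s)$. They fit
together with $i$, so $s$ is holding $i$ and she cannot propose. Thus nobody
proposes below her place, and everybody ends at an option to which she proposed
(Theorem~\ref{thm:welfare}). The idea is classical. What we remove is EY's
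separate analysis of terminal offers and the auxiliary results through which
they reach the comparison with cutoff.

The larger saving is on the incentive side, where EY import strategy-proofness
from the theory of matching with contracts. We prove it with one chain of
inequalities (Theorem~\ref{thm:sufficiency}). Stop the truthful run just before
a would-be manipulator makes her last proposal, and keep only the proposals that
also occur in the manipulated run. By substitutability, everyone who was held is
still held somewhere, and now the manipulator is held too. Fewer proposals have
led to more acceptances, which size monotonicity forbids.

All the converses come from one market (Theorem~\ref{thm:necessity}). In the
harder case we never trace the algorithm. We write down three matchings, and the
welfare theorem shows that any dominating mechanism must be at least as good as
each.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:welfare} states the
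welfare results, and Section~\ref{sec:incentives} states the incentive results.
Appendix~\ref{app:proofs} contains the proofs. They use no outside result,
except that applying Theorem~\ref{thm:welfare}(iii) to Knapsack Deferred
Acceptance requires one published property of that mechanism.

\subsection{Relation to the literature}

The results reproved here are EY's Theorems~2, 3, 5, and~6, their Corollaries~1
and~2, their Proposition~3, and the claims about greedy in their Corollary~5.
We do not revisit their other results or their calibration. The constraints and
the student-optimal fair matching come from \citet{KK2024}. Protection is EY's
notion, built on the demand sets of \citet{DIY2025}. Looking at the first
student to pass her reference assignment is the optimality argument of
\citet{GS1962}, and treating the outside option as a school is a standard
device.

Strategy-proofness of deferred acceptance is due to \citet{DF1981} and
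\citet{Roth1982}. \citet{HM2005} prove it under substitutability and size
monotonicity, and \citet{HK2009} extend it to groups. The Hatfield--Milgrom
route shows that the outcome is the student-optimal stable matching, proves a
rural hospitals theorem, and then passes through modified preference lists. Our
proof omits all three steps. Its count is of the kind used for the rural
hospitals and lattice theorems \citep{Alkan2002,Fleiner2003,HM2005}, and
stopping at a last proposal recalls the proof of the blocking lemma in
\citet{GS1985}. We have not seen the count applied directly to two runs at
different reports. \citet{HKW2021} and \citet{HiKa2026} study incentives under
weaker substitutability conditions, and \citet{HiKa2014} study order
independence.

For Pareto-undominance, EY use a general theorem of \citet{HiKa2017}. We instead
adapt the truncate-and-count argument of \citet{APR2009}, which suffices here.
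The preference profiles in our converse are EY's. We place them in a common
market, replace the tracing of runs by protected matchings, and visit the
profiles in an order that eliminates a case distinction. The resulting proof
needs only non-wastefulness of the choice rule, whereas EY's also uses the
consistency of greedy choice.

\section{Model and COP-and-Choose}\label{sec:model}

\subsection{Students, schools, and matchings}

There are finite sets $\I$ of students and $\Sset$ of schools. An \emph{option}
is a school or the outside option $o$. Student $i$ has a strict ranking
$\succ_i$ of the options, with weak version $\succeq_i$, and she \emph{lists}
the schools that she ranks above $o$. School $s$ has a strict priority order on
$\I$ and a nonempty family $\cA_s$ of \emph{feasible} sets of students, closed
under taking subsets.

A \emph{matching} $\mu$ gives each student $i$ an option $\mu(i)$ so that the
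set $\mu(s)$ of students at each school $s$ is feasible. The \emph{demand set}
of an option $s$ is
\[
  D_s(\mu)=\{i\in\I: s\succeq_i\mu(i)\}.
\]
The matching is \emph{individually rational} if $\mu(i)\succeq_i o$ for all $i$.
It is \emph{fair} if, at each school $s$, any member of $D_s(\mu)$ who outranks
a member of $\mu(s)$ is herself in $\mu(s)$. It is \emph{non-wasteful} if
$\mu(s)\cup\{i\}$ is infeasible whenever $i$ prefers school $s$ to $\mu(i)$. A
matching $\nu$ \emph{weakly Pareto dominates} $\mu$ if $\nu(i)\succeq_i\mu(i)$
for all $i$, and \emph{Pareto dominates} it if also $\nu\neq\mu$.

A \emph{mechanism} selects a matching at each preference profile. It is
\emph{strategy-proof} if a student never gains from a unilateral misreport, and
\emph{manipulable} otherwise. One mechanism weakly Pareto dominates another if
it does so at every profile, and Pareto dominates it if the two also differ.

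\subsection{Choice rules}

A \emph{choice rule} $C_s$ picks a feasible subset $C_s(I)$ of each
$I\subseteq\I$. It is
\begin{enumerate}
\item \emph{substitutable} if $C_s(J)\cap I\subseteq C_s(I)$ for all $I\subseteq J$;
\item \emph{size monotone} if $|C_s(I)|\leq|C_s(J)|$ for all $I\subseteq J$;
\item \emph{consistent} if $C_s(I)=C_s(J)$ whenever $C_s(J)\subseteq I\subseteq J$;
\item \emph{non-wasteful} if $C_s(I)$ is always a maximal feasible subset of $I$.
\end{enumerate}

A \emph{top segment} of $I$ consists of its $k$ highest-priority members, for
some $k\geq0$. \emph{Cutoff choice} $C_s^c(I)$ is the longest feasible top
segment of $I$. A rule is \emph{cutoff-containing} if its choice from each $I$
contains $C^c_s(I)$, or equivalently every feasible top segment of $I$.

\emph{Greedy choice} $C_s^g(I)$ scans $I$ from the top and takes each student
who fits with those already taken. It is cutoff-containing, because it skips
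nobody within a feasible top segment. It is non-wasteful, because a skipped
student fails to fit with a subset of the final choice. It is consistent,
because deleting skipped students alters no other decision in the scan.

\subsection{COP-and-Choose and its runs}

Fix a profile $C=(C_s)_{s\in\Sset}$ of choice rules. At any moment, $T_s$
denotes the set of all students who have proposed to $s$ so far, and $s$
\emph{holds} the students in $C_s(T_s)$. A student is \emph{active} if no school
holds her and she has not tried every school on her list. In
\emph{COP-and-Choose}, a \emph{proposal-order convention}, fixed in advance,
selects an active student after each history, and she proposes to her best
untried school. When nobody is active, each student receives the best school
holding her, or $o$ if there is none. The mechanism is called greedy or cutoff
if all schools use that rule.

We give the outside option the choice rule $C_o(I)=I$, which is substitutable
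and size monotone.

\begin{definition}
A \emph{run} is a sequence of proposals, each made by a student who is held
nowhere to her best untried option, $o$ included, that continues until everyone
is held. Its \emph{outcome} gives each student the best option holding her.
\end{definition}

Nobody proposes below $o$, and subsets of feasible sets are feasible, so the
outcome is an individually rational matching. Every execution of COP-and-Choose
extends to a run with the same outcome: at the end, let the students without an
offer propose to $o$. It therefore suffices to prove the positive results for
runs.

Two observations are used throughout. First, a student has proposed to her final
option and hence to all better ones. At the end of a run with outcome $\mu$,
\begin{equation}\label{eq:end}
  \mu(s)\subseteq C_s(T_s)\quad\text{and}\quad D_s(\mu)\subseteq T_s
  \qquad\text{for every option }s.
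\end{equation}
Second, suppose all rules are substitutable. A student moves on from $s$ only
when $s$ is not holding her. Since $T_s$ only grows, $s$ never holds her again.
Hence
\begin{equation}\label{eq:disjoint}
  \text{the sets $C_s(T_s)$ are always disjoint, and $\mu(s)=C_s(T_s)$ at the end.}
\end{equation}

\section{COP-and-Choose: Welfare}\label{sec:welfare}

\subsection{Protection and greedy dominance}

\begin{definition}
The profile $C$ \emph{protects} an individually rational matching $\mu$ if
$\mu(s)\cap I\subseteq C_s(I)$ for each school $s$ and each $I\subseteq D_s(\mu)$.
\end{definition}

The same inclusion is automatic at $s=o$.

One application concerns \emph{resource constraints}. Student $i$ needs
$r_i^d\geq0$ units of each resource $d$, school $s$ has $q_s^d\geq0$ units, and
a set is feasible if its total needs are within these limits. An individually
rational matching $\mu$ is \emph{interference-free} if the following holds for
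each school $s$, each $i\in\mu(s)$, and each $d$ with $r_i^d>0$: student $i$ and
the members of $D_s(\mu)$ who outrank her together need at most $q_s^d$ units
of~$d$.

\begin{theorem}\label{thm:welfare}
Fix any preference profile and any proposal-order convention.
\begin{enumerate}
\item If $C$ protects $\mu$, the outcome of COP-and-Choose under $C$ weakly
Pareto dominates $\mu$.
\item Cutoff-containing rules protect all individually rational and fair
matchings, so the greedy outcome weakly Pareto dominates each of these. The
cutoff outcome is the student-optimal one among them, and the greedy outcome
Pareto dominates it unless the two are equal.
\item Under resource constraints, greedy choice protects all interference-free
matchings, so the greedy outcome weakly Pareto dominates each of these.
\end{enumerate}
\end{theorem}

\citet[Theorems~5 and~6]{DKT2023} show that Knapsack Deferred Acceptance and its
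threshold variant return interference-free matchings.\footnote{In their setting,
which EY adopt for this comparison, requirements are nonzero integer vectors and
capacities are integers. Every student fits alone at some school and finds all
compatible schools acceptable, incompatible pairs are deleted, and each school
ranks the students who fit alone above those who do not.} By (iii), greedy
weakly Pareto dominates both mechanisms.

\subsection{The rules that keep the guarantee}

\begin{proposition}\label{prop:class}
\leavevmode
\begin{enumerate}
\item If at every preference profile COP-and-Choose under $C$ weakly Pareto
dominates all individually rational and fair matchings, then every $C_s$ is
cutoff-containing.
\item A consistent, cutoff-containing rule is greedy.
\end{enumerate}
\end{proposition}

With Theorem~\ref{thm:welfare}, this shows that cutoff containment, protection
of all individually rational and fair matchings, and the welfare guarantee are
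equivalent, and that greedy is the only consistent rule with these properties.

\section{COP-and-Choose: Incentives and the Pareto Frontier}\label{sec:incentives}

\subsection{Inside the boundary}

\begin{theorem}\label{thm:sufficiency}
Let every school's rule be substitutable.
\begin{enumerate}
\item The outcome of COP-and-Choose does not depend on the proposal-order
convention.
\item If the rules are also size monotone, COP-and-Choose is strategy-proof.
\item If the rules are also size monotone and non-wasteful, the outcome is
always non-wasteful, and no strategy-proof mechanism Pareto dominates
COP-and-Choose.
\end{enumerate}
\end{theorem}

\subsection{Outside the boundary}

A \emph{capacity-one} school holds only its highest-priority proposer. Its rule
is greedy, substitutable, and size monotone.

\begin{theorem}\label{thm:necessity}
Let school $a$ use a non-wasteful rule that fails substitutability or size
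monotonicity. There is a capacity-one school $b$ such that the following hold in
the market with schools $a$ and $b$.
\begin{enumerate}
\item Whatever the proposal-order convention, no strategy-proof mechanism weakly
Pareto dominates COP-and-Choose. In particular, COP-and-Choose is itself
manipulable.
\item If substitutability fails, then at some preference profile two conventions
give outcomes that differ for exactly one student, who is matched in one and
unmatched in the other.
\end{enumerate}
\end{theorem}

The proof starts from a newcomer who changes the status of two other applicants.
This can happen in two ways.

\begin{example}
At the five-bed greedy shelter, call the families $2$, $3$, and $4$ by their
sizes. Under the priority $2,4,3$, the arrival of $2$ displaces $4$ and revives
$3$, which violates substitutability. Under the priority $4,2,3$, the arrival of
$4$ displaces both $2$ and $3$, which violates size monotonicity.
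\end{example}

\subsection{The robust boundary}

Fix one greedy school, with its constraint and priority. EY call this pair
\emph{robustly order independent} if the convention is irrelevant in every
market whose other schools have substitutable rules. They call it \emph{robustly
strategy-proof} if COP-and-Choose is strategy-proof under every convention in
every market whose other schools have substitutable, size-monotone
rules.\footnote{If the pair is defined on a subset $I$ of the students, the
others are declared infeasible. The greedy rule then sends $J$ to the original
choice from $J\cap I$, which affects neither substitutability nor size
monotonicity.} Since greedy choice is non-wasteful,
Theorems~\ref{thm:sufficiency} and~\ref{thm:necessity} apply to it and give the
following.

\begin{corollary}
A constraint-priority pair is robustly order independent exactly when its greedy
rule is substitutable. It is robustly strategy-proof exactly when its greedy
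rule is substitutable and size monotone.
\end{corollary}

The corollary and Theorem~\ref{thm:necessity} give EY's Theorems~5 and~6, and
Theorem~\ref{thm:sufficiency} gives their Corollary~2.

\section{Conclusion}

Two arguments carry the welfare guarantee and its incentive boundary. The first
shows that nobody proposes below a protected matching. It yields the welfare
comparisons, order independence, and the lower bounds needed for the converse.
The second shows that the proposals common to a truthful and a profitably
manipulated run would support too many students. It yields strategy-proofness.
Neither requires the theory of stable matchings.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Welfare}

\begin{proof}[Proof of Theorem~\ref{thm:welfare}]
\emph{(i).} Each student ends at an option to which she proposed, so it suffices
to show that no student $i$ proposes below $\mu(i)$. Suppose $i$ is the first to
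do so, and let $s=\mu(i)$. Just before that proposal,
$i\in T_s\subseteq D_s(\mu)$. By protection $s$ is holding her, so she cannot
propose.

\emph{(ii).} Let $\mu$ be individually rational and fair, $I\subseteq D_s(\mu)$,
and $i\in\mu(s)\cap I$. By fairness, the top segment of $I$ ending at $i$ lies
in $\mu(s)$. It is therefore feasible, and every cutoff-containing rule chooses
$i$. So (i) applies to both greedy and cutoff.

It remains to see that the cutoff outcome $\nu$ is fair. Let $j\in D_s(\nu)$
outrank $i\in\nu(s)$. By \eqref{eq:end}, $j\in T_s$ and $i$ lies in the top
segment $C^c_s(T_s)$. So $s$ holds $j$ as well. Then $\nu(j)\succeq_j s$, which
with $j\in D_s(\nu)$ gives $\nu(j)=s$.

\emph{(iii).} Let $\mu$ be interference-free, $I\subseteq D_s(\mu)$, and
$i\in\mu(s)\cap I$. When the scan of $I$ reaches $i$, the students already taken
form a feasible set of members of $D_s(\mu)$ who outrank her. Adding $i$ affects
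only resources with $r_i^d>0$, and interference-freeness keeps these within
their limits. So greedy takes $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
\emph{(i).} Given $s$ and $I$, let the members of $I$ list only $s$ and the
others list nothing. COP-and-Choose places exactly $C_s(I)$ at $s$. Placing
$C^c_s(I)$ at $s$ and leaving the rest unmatched is individually rational and
fair, so $C_s^c(I)\subseteq C_s(I)$.

\emph{(ii).} Let $C_s$ be consistent and cutoff-containing. Go down $I$ in
priority order, assuming inductively that $C_s(I)$ and $C_s^g(I)$ contain the
same set $X$ of students above $i$. If $X\cup\{i\}$ is infeasible, neither
contains $i$. If it is feasible, greedy takes $i$. Now delete from $I$ the
students above $i$ who are not in $X$. By consistency the choice of $C_s$ is
unchanged, and $X\cup\{i\}$ has become a feasible top segment. So $i\in C_s(I)$
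too.
\end{proof}

\subsection{Incentives and the Pareto frontier}

Under substitutability, protection can be checked on one set per school.

\begin{lemma}\label{lem:test}
Let all rules be substitutable and let $\mu$ be an individually rational
matching. If each school $s$ has a set $Y_s\supseteq D_s(\mu)$ with
$\mu(s)\subseteq C_s(Y_s)$, then every COP-and-Choose outcome weakly Pareto
dominates $\mu$.
\end{lemma}

\begin{proof}
For $I\subseteq D_s(\mu)$ we have
$\mu(s)\cap I\subseteq C_s(Y_s)\cap I\subseteq C_s(I)$. Apply
Theorem~\ref{thm:welfare}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficiency}]
\emph{(i).} By \eqref{eq:end}, every outcome satisfies the hypothesis of
Lemma~\ref{lem:test} with $Y_s=T_s$. Any two outcomes thus weakly Pareto
dominate each other, and so are equal.

\emph{(ii).} Let $\mu$ be the outcome of a truthful run. Let $\nu$ be the
outcome of a run in which only $i$ misreports, and suppose
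$\nu(i)\succ_i\mu(i)$. Write $U_s$ for the final proposal sets of this second
run. Stop the truthful run just before $i$ proposes to $\mu(i)$. Write $T_s$ for
the proposal sets at that moment and $H$ for the set of students then held.
Since $i$ is about to propose, $i\notin H$.

For each $j\in H\cup\{i\}$ there is an option $s$ with $j\in T_s\cap U_s$ that
holds her in at least one of the two runs. For $i$, take $s=\nu(i)$. A student
$j\in H$ follows the same list in both runs, so take the better of $\nu(j)$ and
the option holding her in the stopped run. In either case substitutability gives
$j\in C_s(T_s\cap U_s)$. Summing over all options, including $o$,
\[
  |H|+1\;\leq\;\sum_s|C_s(T_s\cap U_s)|\;\leq\;\sum_s|C_s(T_s)|\;=\;|H|,
\]
where the second step is size monotonicity and the third is
\eqref{eq:disjoint}. This is a contradiction.

\emph{(iii).} If $i$ prefers school $s$ to her outcome $\mu(i)$, then
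$i\in T_s\setminus\mu(s)$ by \eqref{eq:end}. By \eqref{eq:disjoint},
$\mu(s)=C_s(T_s)$ is a maximal feasible subset of $T_s$. So $\mu$ is
non-wasteful.

Write $g$ for COP-and-Choose. Suppose a strategy-proof $f$ weakly Pareto
dominates $g$, and at some profile gives $i$ a school $s$ that she prefers to
her outcome under $g$. Change her list to $s$ alone, and let $\nu$ and $\mu$ be
the new outcomes of $f$ and $g$. Then $\nu(i)=s$, or under $f$ she would gain by
changing back. Also $\mu(i)=o$, or under $g$ she would have gained from the
change. By dominance, $\nu$ therefore places strictly more students in schools
than $\mu$ does. But at each school $t$, the set $\nu(t)$ is feasible and lies
in $D_t(\mu)\subseteq T_t$. Non-wastefulness and size monotonicity give
\[
  |\nu(t)|=|C_t(\nu(t))|\leq|C_t(T_t)|=|\mu(t)|,
\]
a contradiction.
\end{proof}

\begin{remark}
The proof of (ii) also gives the result of \citet{HK2009}, in this model, that
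no group can misreport so that all its members strictly gain. Stop the truthful
run just before the last proposal of a member $k$ to $\mu(k)$. Every member $j$
has by then proposed to $\nu(j)$, so all members can be treated as $i$ was.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
Write $C$ for the rule of school $a$. Non-wastefulness says that, for every set
$X$,
\begin{equation}\label{eq:max}
  \text{a feasible set containing $C(X)$ contains no other member of $X$.}
\end{equation}
Adding students one at a time, we can witness the failure of either property by
two sets $M$ and $N=M\cup\{j\}$ with $j\notin M$. We claim that there are
distinct $u,v\in M$, with $v\in C(M)\setminus C(N)$, such that
\begin{enumerate}[label=(\Alph*)]
\item $u\in C(N)\setminus C(M)$, if $C$ is not substitutable;
\item $u\in C(M)\setminus C(N)$, if $C$ is substitutable.
\end{enumerate}
In case (A), the violation supplies $u$. Then \eqref{eq:max} gives
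$C(M)\not\subseteq C(N)$, which supplies $v$. In case (B), $|C(N)|<|C(M)|$, and
\eqref{eq:max} gives $C(N)\not\subseteq C(M)$. Hence
$|C(M)\cap C(N)|\leq|C(M)|-2$, which supplies both.

Let $b$ rank $u$, $v$, $j$ at the top, in that order. Throughout, students
outside $N$ list nothing, and those in $N\setminus\{u,v,j\}$ list only $a$. We
write a list as a word, best school first.

\emph{(i).} Let $j$ list $ba$, and let $P(x,y)$ be the profile in which $u$
lists $x$ and $v$ lists $y$. Fix a convention, write $g$ for COP-and-Choose, and
suppose a strategy-proof $f$ weakly Pareto dominates $g$.

\emph{Case (A).} At $P(a,a)$ only $j$ lists $b$, so she stays there, and $g$
places $C(M)$ at $a$. So does $f$, and by \eqref{eq:max} it does not give $a$ to
$u$. At $P(ab,a)$, however, $g$ gives $a$ to $u$. Otherwise $u$ would propose to
$b$, which would send $j$ to $a$, and $a$ would end up holding $C(N)\ni u$. So
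$f$ gives $a$ to $u$ as well, and $u$ manipulates $f$ at $P(a,a)$.

\emph{Case (B).} Consider these individually rational matchings, in which all
other students are unmatched.
\begin{center}
\begin{tabular}{clccc}
\toprule
Row & Profile & At $a$ & At $b$ & $Y_a$\\
\midrule
1 & $P(a,ba)$  & $C(N)$ & $v$ & $N$\\
2 & $P(ab,ba)$ & $C(N)$ & $u$ & $N$\\
3 & $P(ab,a)$  & $C(M)$ & $j$ & $M$\\
\bottomrule
\end{tabular}
\end{center}
In each row the demand set of $a$ lies in $Y_a$, and the student at $b$ is the
highest-priority member of the demand set of $b$. By Lemma~\ref{lem:test}, $g$,
and hence $f$, weakly Pareto dominates the matching shown.

In row~1, $f$ must give $b$ to $v$. With $b$ taken, it must place $C(N)$ at $a$,
so by \eqref{eq:max} $u$ does not get $a$. She does not get $a$ in row~2 either,
or she would manipulate in row~1. So in row~2 she gets $b$. Again $C(N)$ must be
at $a$, and by \eqref{eq:max} $v$ gets neither school. In row~3, $v\in C(M)$
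gets $a$. Thus $v$ manipulates $f$ in row~2.

Both cases contradict strategy-proofness of $f$. Taking $f=g$ shows that $g$ is
manipulable.

\emph{(ii).} We are in case (A). Let $u$ and $v$ list $ab$, and let $j$ list
$a$. Under any convention all of $N$ proposes to $a$, so exactly $C(N)$ is
placed there, including $u$ but not $v$. Only the outcome of $v$ can vary: she
gets $b$ if $u$ never proposes to $b$, and is unmatched otherwise. One
convention calls on $u$ only after the rest of $N$ has proposed to $a$. Then $a$
holds her from the start, and she never proposes to $b$. Another has the members
of $M$ propose to $a$ first and then calls on $u$, who is active because
$u\notin C(M)$. She proposes to $b$.
\end{proof}

\section*{AI usage disclosure}

The text and proofs of this paper were produced by Claude (Anthropic).

\end{document}
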